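# FLAT SECTIONS, MONODROMY, AND THE AMPLENESS OF HODGE BUNDLES

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

In this paper we determine where the Hodge bundle of a family of projective manifolds is ample. The bundle is $E=f_*\omega_{\mathcal X/X}$, or more generally the last step of the Hodge filtration in an integral variation of Hodge structure. The base may have any dimension, and the monodromy group may have any size. To each subvariety $Z$ of the base we attach a number $r(Z)\le\infty$, which is computed from the roots and weights of its monodromy group. Away from the boundary, *$E$ fails to be ample exactly along the subvarieties with $\dim Z>r(Z)$* (Theorem 2).

This gives a necessary and sufficient condition for $E$ to be big in the sense of Viehweg, i.e. ample on a dense open set (Theorem 3). Suppose, for example, that the period map is generically finite and that the monodromy is the full symplectic or orthogonal group. In fiber dimension at least two, $f_*\omega_{\mathcal X/X}$ is then big. For the rank $g$ Hodge bundle of a family of abelian varieties the answer is different. It is big when the base has dimension at most $g$, and when the dimension is larger no symmetric power of it has a section (Theorem 4).

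The bundle $E$ is semipositive by Griffiths [Gr] and nef by Fujita and Kawamata [Ka]. Over a curve it is the sum of an ample bundle and a unitary flat one [F], [CD]. Over a higher-dimensional base, Catanese and Kawamata [CK] split off a flat summand whose complement is ample on sufficiently general curves. Green and Griffiths [GG] ask how positive $E$ really is. Under a local Torelli hypothesis, they show that the tautological line bundle on $\mathbf P(\mathrm{Sym}^mE)$ is big for $m\ge \operatorname{rank}E$. Neither property implies that $E$ is ample at any point. For related results on bundles of logarithmic differentials we refer to [Z], [BKT] and [R].

In §1 we translate the failure of ampleness into the existence of flat sections of $E$ along analytic discs. In §2 we bound the loci which carry such sections, by playing Griffiths transversality against the Ax–Schanuel theorem. The criterion is deduced in §3, and §4 treats abelian varieties. Two ideas are borrowed. Applying Ax–Schanuel to the leaves of a degeneracy foliation comes from the work of André, Corvaja and Zannier [ACZ] and of Gao [Ga] on Betti maps, and Theorem 3 has the same shape as Gao's criterion. The use of transversality to make an intersection atypical comes from Baldi, Klingler and Ullmo [BKU].

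## §1. The null locus.

The purpose of this section is to replace our question by one about flat sections. We fix a smooth complex projective variety $X$, a simple normal crossing divisor $D$, and a polarized integral variation of Hodge structure $\mathbb V_{\mathbf Z}$ on $Y=X\setminus D$. We assume that the local monodromies are unipotent, as can always be arranged by a finite base change. Subvarieties are closed and irreducible.

Let $\mathbb V$ be a direct summand of the complex variation $\mathbb V_{\mathbf Z}\otimes\mathbf C$. The main case is the one where it is everything. We write $V_y=\bigoplus V^p_y$ for the Hodge decomposition of a fiber and $F^p=\bigoplus_{i\ge p}V^i$ for the Hodge filtration. Let $n$ be the largest index with $V^n\neq0$. By [S], the filtration extends by algebraic subbundles to Deligne's canonical extension over $X$. The *Hodge bundle* $E$ is the extension of $F^n$.

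Suppose that $\mathbb V=R^{n+i}f_*\mathbf C$, where $f:\mathcal X\to X$ is a morphism of projective manifolds, smooth over $Y$, with $n$-dimensional fibers and $h^{n,i}\ne0$. Then $E=R^if_*\omega_{\mathcal X/X}$, cf. [Ko].

Fix a very ample line bundle $A_X$ on $X$. We say that $E$ is *ample at $x$* if $\mathrm{Sym}^mE\otimes A_X^{-1}$ is generated at $x$ by global sections, for some $m\geq 1$. The remaining points form the *augmented base locus* $\mathbf B_+(E)$. It is closed and does not depend on $A_X$. We call $E$ *Viehweg-big* if $\mathbf B_+(E)\ne X$.

Let $\pi:P\to X$ be the bundle of lines in $E^*$, and let $L$ be the dual of the tautological line bundle. Then $\pi_*L^m=\mathrm{Sym}^mE$, and by [BKKMSU],
$$\mathbf B_+(E)=\pi(\mathbf B_+(L)).\tag{1}$$

The polarization gives a flat Hermitian form $h$ on $\mathbb V$. The $V^p$ are orthogonal for $h$, and we choose its sign so that it is positive on $V^n$. For $y\in Y$, a functional $\ell\in E_y^*$ corresponds to the vector $s\in E_y$ with
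$$\ell=h(\,\cdot\,,s).$$
The letters $\ell$ and $s$ will always be related in this way.

Write the Gauss–Manin connection as $\nabla=\nabla^h+\theta+\theta^*$. Here $\nabla^h$ is the Chern connection of the Hodge metric, $\theta$ lowers $p$ by one, and $\theta^*$ raises it by one. Over $Y$ the Chern form of $L$ is $\omega=\frac i{2\pi}\partial\bar\partial\log|\ell|^2$, where $\ell$ is a local holomorphic generator of $L^{-1}$. Griffiths' curvature formula [Gr] gives
$$\partial_v\partial_{\bar v}\log|\ell|^2=\frac{|\nabla^h_v\ell|^2|\ell|^2-|\langle\nabla^h_v\ell,\ell\rangle|^2}{|\ell|^4}+\frac{|\theta(v)s|^2}{|s|^2}.\tag{2}$$
So $\omega$ is semipositive, and it is positive on the fibers of $\pi$.

For a subvariety $W\subset P$ meeting $\pi^{-1}(Y)$, we put $W^\circ=W_{reg}\cap\pi^{-1}(Y)$.

**Lemma 1.** *The bundle $L$ is nef. Let $W\subset P$ be a subvariety of dimension $e>0$ meeting $\pi^{-1}(Y)$.*

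*(a) If $A$ is ample on $P$, with positive Chern form $\omega_A$, then for rational $t\ge0$,*
$$(L+tA)^e\cdot W\ \ge\ \int_{W^\circ}(\omega+t\omega_A)^e .$$

*(b) $L^e\cdot W=0$ if and only if $\omega|_{W^\circ}$ is degenerate at every point.*

**Proof.** Let $\delta$ be a local equation of $D$. We apply the norm estimates of [S], [CKS] to $\mathbb V$ and to its dual. Near the boundary they give
$$C^{-1}\bigl|\log|\delta|\bigr|^{-C}\le|\ell|\le C\bigl|\log|\delta|\bigr|^{C}.\tag{3}$$
For each $\epsilon>0$ the function $\log|\ell|+\epsilon\log|\delta|$ is therefore bounded above, and it extends plurisubharmonically. We apply the maximum principle on small discs whose boundaries miss $\pi^{-1}(D)$, and let $\epsilon\to0$. This shows that $\log|\ell|$ is itself locally bounded above, so it extends. Thus $\omega$ extends to a positive current in $c_1(L)$. Its Lelong numbers vanish by (3), so $L$ is nef [De].

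The same extension argument applies on a resolution $\widetilde W$ of $W$. The volume of a line bundle is at least the integral of the top power of the absolutely continuous part of any positive current in its class [Bo, Theorem 1.2]. For a nef bundle the volume is the top self-intersection. This proves (a), and hence the "only if" in (b).

Conversely, suppose that $L$ is big on $\widetilde W$. Let $A'$ be ample on $\widetilde W$, with positive Chern form $\omega_{A'}$. For large $m$ there is a non-zero section $\sigma$ of $L^m\otimes A'^{-1}$ vanishing on the preimage of $D$. By (3), $|\sigma|$ tends to zero there, so it attains its maximum at a point over $Y$. At that point
$$0\ge\tfrac i{2\pi}\partial\bar\partial\log|\sigma|^2=\omega_{A'}-m\omega .$$
So $\omega$ is positive definite on a non-empty open subset of $\widetilde W$, and hence on one of $W^\circ$. Q.E.D.

We call a subvariety $W\subset P$ *null* if $\dim W>0$ and $L^{\dim W}\cdot W=0$. Since $L$ is nef, Nakamaye's theorem applies ([N], [La, 10.3.5 and 10.3.6]). It says that $\mathbf B_+(L)$ is the union of the null subvarieties, and that each of its irreducible components is null. If $L$ is not big, this just says that $P$ is null.

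**Lemma 2.** *(a) Let $s$ be a non-zero flat section of $\mathbb V$ along a complex submanifold $\Lambda$ of an open subset of $Y$, and assume that $s$ lies in $E$. Then $y\mapsto[\ell|_{E_y}]$ is a holomorphic lift of $\Lambda$ to $P$, and $\omega$ vanishes on it.*

*(b) Suppose that $\omega|_{W^\circ}$ has a kernel of constant dimension $k$ near a point $w$. Then $W^\circ$ contains a lift as in (a) which passes through $w$ and has dimension $k$.*

**Proof.** (a) The functional $\ell=h(\cdot,s)$ is flat, so its restriction to $E$ is holomorphic. Its squared norm $h(s,s)$ is constant.

(b) The kernel of a closed $(1,1)$-form of constant rank is tangent to a foliation by complex submanifolds. Take a small piece of the leaf through $w$. It embeds in $Y$, since $\omega$ is positive on the fibers of $\pi$.

On the leaf, $\log|\ell|^2$ is pluriharmonic. So we can rescale $\ell$ holomorphically to have $|\ell|=1$. Then $\langle\nabla^h_v\ell,\ell\rangle=0$, and (2) gives $\nabla^h\ell=0$ and $\theta s=0$ along the leaf. Hence $\nabla^hs=0$. Finally $\theta^*s=0$, because $V^{n+1}=0$. So $\nabla s=0$. Q.E.D.

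The form $\omega$ is real analytic, so its rank is constant on a dense open subset of $W^\circ$.

## §2. Flat sections.

In this section we bound the dimension of the manifolds $\Lambda$ which appear in Lemma 2. The compactification plays no role here, so the results also apply to the pullback of our variation to any smooth quasi-projective variety.

For a subvariety $Z\subset Y$, let $H_Z$ be the identity component of the Zariski closure of the monodromy of $\mathbb V_{\mathbf Z}$ on $Z_{reg}$. By the theorems of Deligne and André [A], it is a semisimple $\mathbf Q$-group, normal in the generic Mumford–Tate group of $Z$. It does not change if we replace $Z$ by a variety dominating it.

At a point $z\in Z_{reg}$, the complex Lie algebra of $H_Z$ is graded by the Hodge structure:
$$\mathfrak h_Z=\bigoplus_k\mathfrak h^k_Z,\qquad \mathfrak h_Z^kV^p\subset V^{p+k}.$$
Taking adjoints for the Hodge metric interchanges $\mathfrak h_Z^k$ and $\mathfrak h_Z^{-k}$. After parallel transport, the Hodge decompositions at any two points of $Z_{reg}$ are conjugate under $H_Z(\mathbf R)$. In particular, the local period map of $Z$ takes its values in the flag variety $\check D_Z=H_Z(\mathbf C)\cdot F_z$.

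For a graded subalgebra $\mathfrak n\subset\mathfrak h_Z$ and a non-zero $s\in E_z$, we define
$$\rho(\mathfrak n,s)=\begin{cases}\dim\mathfrak n^{-1}s&\text{if }\mathfrak n^{-k}s=0\text{ for all }k\ge2,\\ \infty&\text{otherwise.}\end{cases}\tag{4}$$
This can only decrease when $\mathfrak n$ is replaced by a graded subalgebra.

The next lemma says that the condition $s\in E$ imposes fewer equations on $Z$ than on $\check D_Z$. It is the form, relative to $H_Z$, of a familiar count for Hodge loci, cf. [V, §5.3] and [BKU].

**Lemma 3.** *Let $z\in Z_{reg}$ and $0\ne s\in E_z$. Extend $s$ to a flat section near $z$, and let $\Lambda_s$ be the germ of $\{y\in Z: s\in E_y\}$. Write $\mathfrak h=\mathfrak h_Z$.*

*(a) Near $F_z$, the set $\{F\in\check D_Z:s\in F^n\}$ is smooth of codimension $\sum_{k\ge1}\dim\mathfrak h^{-k}s$.*

*(b) As a set, $\Lambda_s$ is defined by $\dim\mathfrak h^{-1}s$ holomorphic equations.*

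*(c) The numbers $\dim\mathfrak h^{-k}s$ are constant along $\Lambda_s$.*

**Proof.** We use the grading at $z$. The annihilator $\mathfrak m$ of $s$ in $\mathfrak h^{<0}$ is a graded subalgebra. Choose a graded complement $\mathfrak q$, so that $\mathfrak q^{-k}\cong\mathfrak h^{-k}s$. Then
$$(a,b)\mapsto e^ae^bF_z,\qquad a\in\mathfrak m,\quad b=b_1+b_2+\cdots,\quad b_k\in\mathfrak q^{-k},$$
is a chart on $\check D_Z$.

Since $e^a$ fixes $s$, we have $s\in e^ae^bE_z$ if and only if $e^{-b}s\in E_z$. If $b_k$ is the first non-zero component of $b$, then the component of $e^{-b}s$ in $V^{n-k}$ is $-b_ks\ne0$. So the condition is $b=0$. This proves (a).

The period map makes $a$ and $b$ into holomorphic functions on $Z$. Put $\gamma=e^ae^b$. Griffiths transversality says that
$$\gamma^{-1}d\gamma=\mathrm{Ad}(e^{-b})(e^{-a}de^a)+e^{-b}de^b$$
takes its values in $\mathfrak h^{-1}$. We restrict this form to the smooth part of an irreducible component of the germ $\{b_1=0\}$.

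Suppose that $b_1,\dots,b_{k-1}$ vanish there, for some $k\ge2$. The form $e^{-a}de^a$ has values in $\mathfrak m$, and every bracket involving $b$ has degree less than $-k$. So the $\mathfrak q^{-k}$-component of $\gamma^{-1}d\gamma$ is $db_k$. Hence $b_k$ is constant on the component, and it vanishes at $z$. By induction, $b_1=0$ implies $b=0$. This proves (b).

Finally, $\dim\mathfrak h^{-k}s$ is the rank of the map $\mathrm{gr}_F^{-k}\mathfrak h\to\mathrm{gr}_F^{n-k}V$ given by $s$. Along $\Lambda_s$ the filtration is $e^aF_z$, where $e^a$ lies in $H_Z(\mathbf C)$ and fixes $s$. This proves (c). Q.E.D.

We now need the Ax–Schanuel theorem. For period maps it is due to Bakker and Tsimerman [BT1]. We use the version for frames, proved in [BCFN, Theorem A] and [BT2].

Let $Z$ be smooth, and assume that the Zariski closure $H$ of its monodromy is connected. Consider the isomorphisms from a fixed fiber of $\mathbb V_{\mathbf Z}\otimes\mathbf C$ to a variable one which consist of an element of $H(\mathbf C)$ followed by parallel transport. They form an algebraic principal $H$-bundle $\Omega\to Z$. Locally, parallel transport gives a holomorphic section $\tau$ of $\Omega$.

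**Theorem (Ax–Schanuel).** *Let $B\subset\Omega$ be an algebraic subvariety, and let $\Lambda$ be an irreducible analytic germ in $Z$ with $\tau(\Lambda)\subset B$. If $\Lambda$ is Zariski dense in $Z$, then $\operatorname{codim}_Z\Lambda\ge\operatorname{codim}_\Omega B$.*

**Theorem 1.** *Let $s$ be a non-zero flat section of $\mathbb V$ which lies in $E$ along a connected complex submanifold $\Lambda$. Let $Z$ be the Zariski closure of $\Lambda$. Then at every point of $\Lambda\cap Z_{reg}$,*
$$\rho(\mathfrak h_Z,s)\le\dim Z-\dim\Lambda .$$
*In particular, $\rho(\mathfrak h_Z,s)$ is finite.*

**Proof.** After passing to a finite étale cover of $Z_{reg}$, we may assume that the Zariski closure of the monodromy is connected. Let $z$ be the given point. Let $\Lambda'$ be a component of $\Lambda_s$ containing the germ of $\Lambda$, and let $c$ be its codimension in $Z$.

The map $\Omega\to\check D_Z$ given by $(y,\gamma)\mapsto\gamma^{-1}F_y$ is a submersion. So by Lemma 3(a), the algebraic set $\{(y,\gamma):\gamma s\in E_y\}$ has codimension $\sum_{k\geq1}\dim\mathfrak h_Z^{-k}s$ at $\tau(z)$. It contains $\tau(\Lambda')$, and $\Lambda'$ is Zariski dense. Ax–Schanuel and Lemma 3(b) now give
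$$\sum_{k\ge1}\dim\mathfrak h_Z^{-k}s\ \le\ c\ \le\ \dim\mathfrak h_Z^{-1}s .$$
So $\mathfrak h_Z^{-k}s=0$ for $k\ge2$, and $\rho(\mathfrak h_Z,s)=c\le\dim Z-\dim\Lambda$. Q.E.D.

## §3. The ampleness criterion.

We can now describe the augmented base locus. For a subvariety $Z\subset Y$, put
$$r(Z)=\min\{\rho(\mathfrak h_Z,s):0\ne s\in E_z\}.$$
This does not depend on the point $z\in Z_{reg}$. We call $Z$ *exceptional* if $\dim Z>r(Z)$.

We also need the partial period maps of $Z$. Choose a proper, generically finite map $\widetilde Z\to Z$ such that $\widetilde Z$ is smooth and quasi-projective and its monodromy has connected Zariski closure. Let $N$ be one of the finitely many connected normal $\mathbf Q$-subgroups of $H_Z$, and let $\mathfrak n$ be its complex Lie algebra.

The quotient $\mathfrak h_Z/\mathfrak n$ comes from a polarizable integral variation on $\widetilde Z$. By [BBT], its period map is a dominant algebraic morphism
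$$\Phi_N:\widetilde Z\to T_N,$$
followed by an analytic embedding. A polarizable integral variation has constant period map if and only if its monodromy is finite. So a subvariety of $\widetilde Z$ lies in a fiber of $\Phi_N$ if and only if its connected monodromy group is contained in $N$. We put
$$d(N)=\dim Z-\dim T_N,\qquad r(N)=\min_{s\ne0}\rho(\mathfrak n,s),\qquad R(N)=\max_{s\neq 0}\rho(\mathfrak n,s).$$
Here $s$ runs over a fiber of $E$, and the choice of the fiber does not matter.

Taking adjoints, we see that $\dim\mathfrak n^{-k}s=\dim\mathfrak n^k\ell$. The right side is computed by the algebraic bundle map
$$\mathrm{gr}_F^k\mathfrak n\otimes E^*\to(\mathrm{gr}_F^{n-k}\mathbb V)^*.$$
Thus, although $s$ depends antiholomorphically on $\ell$, each condition $\rho(\mathfrak n,s)\le c$ defines a Zariski closed set of lines $[\ell]$.

**Theorem 2.** *The set $\mathbf B_+(E)\cap Y$ is the union of the exceptional subvarieties of $Y$. In particular, this union is Zariski closed.*

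**Proof.**

*Step I.* We show that an exceptional $Z$ is contained in $\mathbf B_+(E)$. Consider the algebraic set
$$W'=\{(z,[\ell]):z\in Z_{reg},\ \rho(\mathfrak h_Z,s)\le r(Z)\}.$$
It maps onto $Z_{reg}$. Let $W$ be the closure in $P$ of a component which dominates $Z$.

Take a point $(z,[\ell])$ of $W^\circ\cap W'$ which lies on no other component of $W'$. By Lemma 3(b), the germ $\Lambda_s$ has dimension at least $\dim Z-r(Z)>0$. By Lemma 3(c), its lift to $P$ stays in $W'$, and therefore in $W$. By Lemma 2(a), $\omega$ vanishes on the smooth part of this lift.

So $\omega|_{W^\circ}$ is degenerate on a dense set, and hence everywhere. By Lemma 1(b), $W$ is null. Nakamaye's theorem and (1) give $Z\subset\pi(W)\subset\mathbf B_+(E)$.

*Step II.* Let $W$ be a null subvariety meeting $\pi^{-1}(Y)$, and let $Z=\pi(W)\cap Y$. We claim that $H_Z$ has a connected normal $\mathbf Q$-subgroup $N$ with
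$$d(N)>r(N).\tag{5}$$

By Baire's theorem we can choose $w\in W^\circ$, and a point $\tilde z\in\widetilde Z$ above $\pi(w)$, with the following properties:

- the rank of $\omega|_{W^\circ}$ is constant near $w$;
- the map $\widetilde Z\to Z$ is étale at $\tilde z$;
- the point $\tilde z$ is Hodge generic in $\widetilde Z$;
- for every $N$, the fiber of $\Phi_N$ has dimension $d(N)$ at $\tilde z$.

Lemmas 1(b) and 2(b) give a positive-dimensional $\Lambda\subset\widetilde Z$ through $\tilde z$, and a flat section $s$ of $E$ along it. Let $Z'$ be the Zariski closure of $\Lambda$.

Since $Z'$ contains a Hodge generic point, it has the same generic Mumford–Tate group as $\widetilde Z$. So $N=H_{Z'}$ is normal in $H_Z$. Then $Z'$ lies in the fiber of $\Phi_N$ through $\tilde z$. At a point of $\Lambda\cap Z'_{reg}$, Theorem 1 gives
$$\rho(\mathfrak n,s)<\dim Z'\le d(N).\tag{6}$$
This proves (5).

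*Step III.* We show that (5) forces every point of $Z$ to lie on an exceptional subvariety. Let $\Gamma$ be the image of $\widetilde Z$ in $Z\times T_N$. It is closed, because $\widetilde Z\to Z$ is proper. It is irreducible of dimension $\dim Z$, and it maps onto $Z$.

Let $Z_0$ be any component of any fiber of $\Gamma\to T_N$. We view it as a subvariety of $Z$. By the theorem on fiber dimensions, $\dim Z_0\ge d(N)$. On the other hand, $Z_0$ is dominated by a subvariety of a fiber of $\Phi_N$, so $\mathfrak h_{Z_0}\subset\mathfrak n$. Therefore
$$r(Z_0)\le r(N)<d(N)\le\dim Z_0 .$$
So the $Z_0$ are exceptional, and they cover $Z$.

By (1) and Nakamaye's theorem, every point of $\mathbf B_+(E)\cap Y$ lies in some $Z$ as in Step II. This completes the proof. Q.E.D.

To decide whether $E$ is big, only finitely many inequalities have to be checked.

**Theorem 3.** *Let $N$ run over the connected normal $\mathbf Q$-subgroups of $H_Y$, including the trivial one.*

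*(a) $E$ is Viehweg-big if and only if $d(N)\le r(N)$ for all $N$.*

*(b) $L$ is big if and only if $d(N)\le R(N)$ for all $N$.*

**Proof.** (a) If $\mathbf B_+(E)=X$, then some null subvariety dominates $X$, and Step II gives an $N$ satisfying (5). Conversely, if (5) holds then Step III covers $Y$ by exceptional subvarieties.

(b) If $L$ is not big, we run Step II with $W=P$. We may choose $w$ in the dense Zariski open set where $\rho(\mathfrak n,s)=R(N)$ for all $N$, and take $\Lambda$ so small that its lift stays in this set. Then (6) reads $R(N)<d(N)$.

Conversely, suppose that $R(N)<d(N)$. Let $y$ be general, and let $s\in E_y$ be any non-zero vector. The map $v\mapsto\theta(v)s$ sends the tangent space of the fiber of $\Phi_N$ into $\mathfrak n^{-1}s$. So it kills some $v\ne0$. By (2), the $\nabla^h$-horizontal lift of $v$ to $P$ is a null vector of $\omega$. Hence $\omega$ is degenerate everywhere, and $L$ is not big by Lemma 1(b). Q.E.D.

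For $N=1$ the condition says that the period map is generically finite. For the other $N$, the number $r(N)$ can be read off from the root system, and so can $r(Z)$.

The grading of $\mathfrak n$ is inner, so $V$ is a direct sum of irreducible graded $\mathfrak n$-modules. We consider those summands $U$ which meet $V^n$. Choose a Cartan subalgebra in $\mathfrak n^0$ and a Borel subalgebra in $\mathfrak n^{\ge0}$ containing it. Let $\lambda_U$ be the highest weight of $U$. We say that $U$ is *Hermitian* if every simple factor of $\mathfrak n$ which acts non-trivially on $U$ lives in degrees $-1,0,1$.

**Lemma 4.** *The number $r(N)$ is the minimum, over the Hermitian summands $U$ meeting $V^n$, of*
$$\#\{\text{roots }\alpha\text{ of }\mathfrak n\text{ of degree }1:\ \langle\lambda_U,\alpha^\vee\rangle>0\}.$$
*If there is no such summand, then $r(N)=\infty$.*

**Proof.** The annihilator of $s$ is the intersection of the annihilators of its components in the various $U$. So the minimum of $\rho$ is attained in a single $U$.

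The function $\rho$ is lower semicontinuous, and it is invariant under the group generated by $\mathfrak n^0$. By Borel's fixed point theorem, its minimum on the lines of $U\cap V^n$ is attained on a line fixed by the Borel subalgebra of $\mathfrak n^0$. This line is killed by $\mathfrak n^{>0}$, so it is spanned by the highest weight vector $s_0$.

Now $\dim\mathfrak n^{-k}s_0$ is the number of roots $\alpha$ of degree $k$ with $\langle\lambda_U,\alpha^\vee\rangle>0$. If $U$ is Hermitian, there are none with $k\ge2$. If it is not, some simple factor acts non-trivially and has a highest root of degree at least $2$. That root pairs positively with $\lambda_U$, so $\rho(\mathfrak n,s_0)=\infty$. Q.E.D.

**Corollary 1.** *Assume that the period map is generically finite. Then $E$ is Viehweg-big in each of the following cases.*

*(a) The adjoint group of $H_Y$ is $\mathbf Q$-simple, and no summand of $V$ meeting $V^n$ is Hermitian.*

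*(b) The variation $\mathbb V=\mathbb V_{\mathbf Z}\otimes\mathbf C$ has weight $n\ge2$ with $E_y=H^{n,0}$, and $H_Y$ is simple and equal to the full symplectic or special orthogonal group of the polarization $Q$.*

**Proof.** In both cases we only have to check that $\dim Y\le r(H_Y)$. In case (a), $r(H_Y)=\infty$ by Lemma 4.

In case (b), let $0\ne s\in V^n$. If $Q$ is alternating, then $u\mapsto Q(u,\bar s)\bar s$ is an element of $\mathfrak h_Y^{-n}$ which does not kill $s$.

If $Q$ is symmetric and $t\in V^p$ is not proportional to $\bar s$, then
$$u\mapsto Q(u,\bar s)t-Q(u,t)\bar s$$
is an element of $\mathfrak h_Y^{p-n}$ which does not kill $s$. We can find such a $t$ with $p\le n-2$, unless $n=2$ and $h^{2,0}=1$.

So $r(H_Y)=\infty$ except in this last case. There the map $x\mapsto xs$ is injective on $\mathfrak h_Y^{-1}$, and so $r(H_Y)=\dim\mathfrak h_Y^{-1}\ge\dim Y$. Q.E.D.

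Case (b) is the statement about $f_*\omega_{\mathcal X/X}$ made in the introduction. If the middle cohomology has a constant part, we apply it to the variable part. Then $f_*\omega_{\mathcal X/X}$ is the sum of a trivial bundle and a Viehweg-big one.

**Corollary 2.** *If $D=\emptyset$, then $E$ is ample if and only if $\dim Z\le r(Z)$ for every subvariety $Z\subset X$.*

This is immediate from Theorem 2.

**Remarks.**

(1) We have $r(Z)=0$ exactly when $E|_{Z_{reg}}$ contains a non-zero sub-local system of $\mathbb V$. Such a local system is unitary. So for a curve, Theorem 2 reduces to Fujita's theorem. In higher dimension it shows that unitary summands are only the first in a series of obstructions.

(2) The other obstructions do occur. Take a compact arithmetic ball quotient of dimension $k\ge2$, with $\mathbb V$ the standard variation having Hodge numbers $(k,1)$. Then $r=1$, so $E$ is ample nowhere. Yet it has no flat summand, and its determinant is ample. For locally symmetric varieties, this kind of degeneracy was studied by Mok [M]. The variety $W$ of Step I is an analogue of his characteristic bundle.

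(3) Suppose that $E$ is Viehweg-big. By Remark (1), all positive-dimensional subvarieties along which $E$ acquires a flat summand lie in one proper closed subset. This holds for families of surfaces as in Corollary 1(b), even though their Noether–Lefschetz locus may be dense.

There is also a uniform bound on slopes. Finitely many values of $m$ suffice to generate $\mathrm{Sym}^mE\otimes A_X^{-1}$ at all points outside $\mathbf B_+(E)$. Let $m_0$ be the largest. Then for every curve $C\to X$ not mapping into $\mathbf B_+(E)$, every quotient line bundle of $E|_C$ has degree at least $(A_X\cdot C)/m_0$.

## §4. Abelian varieties.

For variations of weight one, every summand is Hermitian and the dimension of the base matters. We now let $\mathbb V_{\mathbf Z}$ be the first cohomology of a family of polarized $g$-dimensional abelian varieties over $Y$, and we take $\mathbb V=\mathbb V_{\mathbf Z}\otimes\mathbf C$. Then $E$ is the usual Hodge bundle of rank $g$.

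**Theorem 4.** *Assume that the period map is generically finite and that $H_Y=Sp_{2g}$.*

*(a) If $\dim Y\le g$, then $E$ is Viehweg-big.*

*(b) If $\dim Y>g$, then $H^0(X,\mathrm{Sym}^mE)=0$ for all $m\ge1$.*

**Proof.** Here $\mathfrak h_Y^{-1}=\mathrm{Sym}^2V^0$, and it maps any non-zero $s\in V^1$ onto $V^0$. So $\rho(\mathfrak h_Y,s)=g$, and (a) follows from Theorem 3.

Now let $d=\dim Y>g$. This forces $g\ge2$. Suppose that $L^m$ has a non-zero section. Its divisor meets every fiber of $\pi$, so it has a component $W$ which dominates $X$. We have $\dim W=d+g-2$.

*Step I.* We claim that $\omega|_{W^\circ}$ has rank at most $2g-2$.

The canonical extension of $\mathbb V$ is an extension of $E^*$ by $E$. Its connection has nilpotent residues, so its rational Chern classes vanish [EV, Appendix B]. On $P$, the bundle $\pi^*E^*\otimes L$ has a nowhere vanishing section. Therefore
$$c_1(L)^{2g}=c_g(\pi^*E\otimes L)\,c_g(\pi^*E^*\otimes L)=0 .$$

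Let $A$ be ample on $P$, and put $k=d-g-1\ge0$. Since $L$ is nef and $mL-W$ is effective,
$$0\le L^{2g-1}\cdot A^k\cdot W\le m\,L^{2g}\cdot A^k=0 .$$
It follows that $(L+tA)^{\dim W}\cdot W=O(t^{k+1})$ as $t\to0$. By Lemma 1(a), the non-negative form $\omega^{2g-1}\wedge\omega_A^k$ vanishes on $W^\circ$. This proves the claim.

*Step II.* Choose $w\in W^\circ$ near which $\omega|_{W^\circ}$ has constant rank. We may assume that $\pi(w)$ is Hodge generic and that the period map is immersive there. By Step I and Lemma 2(b), there is a $\Lambda$ through $\pi(w)$ with
$$\dim\Lambda\ge d-g>0,\tag{7}$$
carrying a flat section $s$ such that $s\in E_y$ and $[\ell|_{E_y}]\in W$ for all $y\in\Lambda$.

Let $Z$ be the Zariski closure of $\Lambda$. The group $H_Z$ is non-trivial, and it is normal in $Sp_{2g}$. So it equals $Sp_{2g}$. Theorem 1 gives $\dim\Lambda\le\dim Z-g$, and comparing with (7) we get $Z=Y$.

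*Step III.* We shrink $Y$ so that $W$ contains no fiber of $\pi$ over $Y$. In the frame bundle $\Omega$, consider the algebraic set
$$B=\{(y,\gamma):\ \gamma s\in E_y,\ \ [(\ell\circ\gamma^{-1})|_{E_y}]\in W\}.$$
The second condition makes sense given the first, because $\ell(s)\ne0$.

The symplectic group acts transitively on the pairs $(s',\ell')$ with $\ell'(s')=\ell(s)$. Among these pairs, those with $s'\in E_y$ form an irreducible subvariety of codimension $g$. This subvariety maps onto $\pi^{-1}(y)$ by $(s',\ell')\mapsto[\ell'|_{E_y}]$. So every component of $B$ has codimension at least $g+1$.

But $\tau(\Lambda)\subset B$, and $\Lambda$ is Zariski dense. Ax–Schanuel gives $\dim\Lambda\le d-g-1$, which contradicts (7). Q.E.D.

**Remarks.**

(1) When $Y$ is a Siegel modular variety, part (b) is the classical vanishing of vector-valued modular forms of weight $(m,0,\dots,0)$. Theorem 4 says that this vanishing persists on every Hodge generic subvariety of dimension greater than $g$, and on all its generically finite covers. It also says that the bound $g$ is sharp.

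(2) The same threshold appears in the theorem of Grushevsky, Mondello, Salvati Manni and Tsimerman [GMST], that a compact Hodge generic subvariety of $\mathcal A_g$ has dimension less than $g$. Their proof also uses Ax–Schanuel.

(3) Two questions remain open, in any weight. Theorem 2 does not describe the components of $\mathbf B_+(E)$ which lie inside $D$; one would expect them to be governed by the limit mixed Hodge structures. Also, our argument gives no bound for the symmetric power at which the sections appear.
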